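\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Lop}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\numberwithin{equation}{section}

\begin{document}

\title[Nonreal zeros of stack-sorting polynomials]
{Nonreal zeros of stack-sorting descent polynomials and an exact interlacing range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial $W_{n,t}(x)$ counts the $t$-stack-sortable permutations of
$\{1,\ldots,n\}$ by descents. B\'ona conjectured that all its zeros are real,
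and this is known for $t\le2$ and $t\ge n-3$. We disprove the conjecture.
For every sufficiently large $t$ and every $n\ge t^{14}$, the number of nonreal
zeros is at least a constant times $n/t^2$. The proof determines
$n^{-1}\log W_{n,t}(x)$ to within $O(t^{-2})$ in a range of $x$ slightly above
$2^{-t}$. We also sharpen Ma's interlacing theorem for the operators
$(z^2-1)\frac{d}{dz}+\mu z$, which underlies the case $t=n-3$, by finding the
exact parameter range for each polynomial.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $\mathfrak S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, and let
$\des(\pi)$ count the indices $i$ with $\pi(i)>\pi(i+1)$. West's
\emph{stack-sorting map} $s$ sends the empty word to itself and satisfies
$s(uav)=s(u)s(v)a$ when $a$ is the largest letter. We call $\pi$
\emph{$t$-stack-sortable} if $s^t(\pi)$ is increasing, and we put
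\[
 W_{n,t}(x)=\sum_{\pi\in\mathfrak S_n,\ s^t(\pi)=12\cdots n}x^{\des(\pi)}.
\]
B\'ona~\cite{Bona} proved that these polynomials are symmetric and unimodal,
and he proposed a stronger property.

\begin{conjecture}[B\'ona]\label{conj}
For $1\le t\le n-1$, all zeros of $W_{n,t}(x)$ are real.
\end{conjecture}

The cases $t=1$ and $t=n-1$ are the Narayana and Eulerian polynomials.
Br\"and\'en~\cite{Branden} settled $t=2$ and $t=n-2$. Ma~\cite[Theorem~4.1]{Ma}
recently settled $t=n-3$, using a formula of Kitaev and Zhang~\cite{KZ}.
Defant~\cite[Section~9.1]{DefantFibers} reports a single fiber of $s$ whose
descent polynomial has nonreal zeros. That example does not decide
Conjecture~\ref{conj}, which concerns a sum over many fibers.
Our main result is that the conjecture is false.

\begin{introtheorem}\label{thm:main}
There are absolute constants $t_0$ and $c_0>0$ such that $W_{n,t}(x)$ has at
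least $c_0n/t^2$ nonreal zeros, counted with multiplicity, whenever $t\ge t_0$
and $n\ge t^{14}$.
\end{introtheorem}

Thus the conjecture fails for every large $t$ and also for every large $n$.
We do not compute $t_0$ or give an explicit pair $(n,t)$. The cases $t=3$ and
$t=n-4$, and the log-concavity of $W_{n,t}$, are not decided here.

We detect the nonreal zeros from values on the positive axis.
For $p_1,\ldots,p_t>0$, define power series with nonnegative coefficients by
\begin{equation}\label{eq:G}
 G_0(\xi)=\xi,\qquad
 G_c(\xi)=\frac1{p_c}\cdot\frac{\xi G_{c-1}'(\xi)}{1-G_{c-1}(\xi)}
 \qquad(1\le c\le t).
\end{equation}
Let $M(x)$ be the minimum of $p_1+\cdots+p_t$ subject to $G_t(x)\le1$,
where a divergent series has value $+\infty$.

\begin{introtheorem}\label{thm:growth}
For sufficiently large $t$, uniformly for $n\ge t^{14}$ and
$\sqrt t\le2^tx\le t$,
\[
 \frac1n\log W_{n,t}(x)=\log\bigl(1+M(x)\bigr)+O(t^{-2}).
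\]
\end{introtheorem}

When $x$ is a suitable multiple of $t2^{-t}e^{-u}$, we show that $M$ is, up to
a small error, a linear combination of $1$, $u$ and $e^u$. Taking the logarithm
produces a further term, about $-2u^2/t^2$. The sign of this term is impossible
for a polynomial with only negative zeros.

The combinatorial starting point is J.~Zhang's stack-sorting
tableau~\cite{Zhang}, which builds on work of Defant~\cite{DefantAverage}.
The forests of Section~\ref{sec:forests} are a version of these tableaux
that keeps track of increasing runs. Our levels are Zhang's columns, and our
labels play the role of his hook lengths. The reduction to words ending in their
least letter, used in Lemma~\ref{lem:sortable}, also appears in~\cite{Zhang}.
We prove all the facts about forests that we use.

Ma's proof for $t=n-3$ rests on the operators
$\Lop_\mu h=(z^2-1)h'+\mu zh$. Let $F$ be a real even or odd polynomial of
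degree $d$ with $d$ simple zeros in $[-1,1]$, among them $\pm1$. Call a real
polynomial $G$ a \emph{partner} of $F$ if it has the same degree and parity, has
$d$ simple zeros in $(-1,1)$, and its positive zeros alternate strictly with
those of $F$. By~\cite[Theorem~1]{Ma}, $\Lop_\nu G$ is then a partner of
$\Lop_\mu F$ if $\nu>0$ and $0\le\nu-\mu\le2$. The exact range for a given $F$
is always larger.

\begin{introtheorem}\label{thm:operator}
Let $F$ be as above, with $d\ge3$, and let $\mu>-2$ and $\nu>0$. Then
$\Lop_\mu F$ has $d+1$ simple zeros in $[-1,1]$, among them $\pm1$. Let $\zeta$
be its largest zero below $1$. The polynomial $\Lop_\nu G$ is a partner of
$\Lop_\mu F$ for every partner $G$ of $F$ if and only if
\[
 0\le\nu-\mu\le2/\zeta^2.
\]
\end{introtheorem}

Section~\ref{sec:forests} describes stack sorting by forests, and
Section~\ref{sec:min} studies $M$. Theorems~\ref{thm:growth}, \ref{thm:main}
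and~\ref{thm:operator} are proved in Sections~\ref{sec:growth}, \ref{sec:main}
and~\ref{sec:operator}. Throughout, $t$ is sufficiently large. The letter $C$
denotes a positive absolute constant that may change between occurrences.
The constants in $O(\cdot)$ and $\asymp$ are also absolute.

\section{Stack sorting and plane forests}\label{sec:forests}

A word $w\in[m]^n$ deals $n,n-1,\ldots,1$ into $m$ piles: \emph{step} $\tau$
puts the letter $n+1-\tau$ in pile $w_\tau$. Reading the piles in order, each
one increasingly, gives a permutation. Call $w$ \emph{sortable} if this
permutation is $t$-stack-sortable. A permutation with $k$ descents arises from
$\binom{n+m-1-k}{n}$ words, so
\begin{equation}\label{eq:words}
 \sum_{m\ge1}x^m\,\#\{\text{sortable }w\in[m]^n\}
 =\frac{xW_{n,t}(x)}{(1-x)^{n+1}}.
\end{equation}

For $b\le m$ we grow a plane forest $\F^b$. It starts with leaves $1,\ldots,b$,
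all of \emph{level} $0$, and ignores the steps with $w_\tau>b$. At any other
step $\tau$, let $v$ be the root above the leaf $w_\tau$, and let $c-1$ be its
level. Create a node of level $c$ with \emph{label} $w_\tau$, whose children
are $v$ and all roots of level $c-1$ to the left of $v$. Put $\lev_b(\tau)=c$.
For example, $w=12213$ gives the permutation $25341$, and its first four steps
have levels $1,1,2,3$ in $\F^2$.

The levels of the roots always decrease weakly from left to right. Hence the
nodes of each level cover an initial interval of leaves. A new node begins at
the first leaf not yet covered by its level.

\begin{lemma}\label{lem:restrict}
Let $w_\tau\le b<b'$. Then $\lev_b(\tau)\le\lev_{b'}(\tau)$. Step $\tau$ creates
the same node in $\F^b$ and $\F^{b'}$ unless its node in $\F^{b'}$ lies above
both $b$ and $b+1$.
\end{lemma}
\begin{proof}
Let $v$ be the current root above $b+1$ in $\F^{b'}$. We show by induction that
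the trees of $\F^{b'}$ to the left of $v$ are trees of $\F^b$, and that the
other roots of $\F^b$ have level at most that of $v$.

A step to the left of $v$ acts identically in both forests. A step in a pile
beyond $b$ leaves $\F^b$ unchanged and can only raise and enlarge the tree above
$b+1$. Finally, consider a step in a pile at most $b$ that lies under $v$. Its
level in $\F^b$ is at most its level in $\F^{b'}$. If it absorbs in $\F^b$ a
tree to the left of $v$, that tree has the level of $v$ and is absorbed in
$\F^{b'}$ too. Each case preserves the assertion and agrees with the lemma.
\end{proof}

\begin{lemma}\label{lem:sortable}
Put $b_\tau=\max_{\sigma\ge\tau}w_\sigma$. The word $w$ is sortable if and only
if $\lev_{b_\tau-1}(\tau)\le t$ for every $\tau$ with $w_\tau<b_\tau$.
\end{lemma}
\begin{proof}
Fix a step $\sigma$, let $a$ be its letter, and put $b=w_\sigma-1$. We follow
the word $u$ of larger letters to the left of $a$. Initially its letters come
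from the steps $\tau<\sigma$ with $w_\tau\le b$. The recursion for $s$ shows
that deleting the letters smaller than $a$ commutes with $s$. It also shows that
if $u=u_1a_1\cdots u_ra_r$, where the $a_i$ are the right-to-left maxima of $u$,
then one pass replaces $u$ by $s(u_1)\cdots s(u_r)$.

Consider $\F^b$ just before step $\sigma$. We claim that after $c$ passes, $u$
is a concatenation of one word for each node of level $c$. This word consists of
the letters of level greater than $c$ in the piles under the node, and its
largest letter, if any, is last. The claim is clear for $c=0$.

A step of level greater than $c$, under a node $v$ of level $c$, has level $c+1$
exactly when $v$ is still a root. This happens exactly when no earlier step of
level greater than $c$ lies under $v$ or to its right. Earlier steps carry
larger letters, so the letters of level $c+1$ are the right-to-left maxima
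$a_i$. Each $u_ia_i$ is formed from the words of the children of one node of
level $c+1$, and $s(u_i)$ ends in its largest letter. This proves the claim.

Thus $w$ is sortable exactly when $\lev_{w_\sigma-1}(\tau)\le t$ for all
$\tau<\sigma$ with $w_\tau<w_\sigma$. Now apply Lemma~\ref{lem:restrict}.
\end{proof}

From now on, a \emph{tree of level $c$} is a plane tree with all leaves at depth
$c$, in which each internal node is labeled by a leaf under its last child.
Let $N_i$ count the nodes of level $i$, and give the tree weight
$\xi^{N_0}\prod_{i\ge1}p_i^{-N_i}$. Removing the root shows that $G_c(\xi)$ is
the total weight of the trees of level $c$.

\section{The minimization problem}\label{sec:min}

In this section $X=2^tx$ lies in $[\sqrt t,2t]$, and $d=t-c$. Put
\[
 P_c=2p_c,\qquad U_c=P_1\cdots P_c,\qquad B_c=\sum_{i=0}^{c-1}\frac1{U_i},
 \qquad g_{c,r}=x^r[\xi^r]G_c,
\]
with $U_0=1$. Equation~\eqref{eq:G} gives
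\begin{equation}\label{eq:g}
 p_cg_{c,r}=rx^r[\xi^r]\bigl(-\log(1-G_{c-1})\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:g12}
 g_{c,1}=\frac{X}{2^dU_c},\qquad g_{c,2}=\frac{X^2B_c}{2\cdot4^dU_c}.
\end{equation}
The term $1/U_i$ in $B_c$ comes from the trees with two leaves that branch at
level $i+1$.

The function $G_t(x)$ is lower semicontinuous in $p$ and is at least
$x/(p_1\cdots p_t)$. The proof of Lemma~\ref{lem:bounds} supplies a feasible
point, so the minimum $M(x)$ is attained. By induction, $G_c(x)$ is finite
exactly when $G_{c-1}(x)<1$, and it is then smooth near $(x,p)$. At a minimizer
$G_t(x)=1$, so the weights define a probability measure $\Prob$ on trees of
level $t$. The Lagrange conditions are
\[
 p_c=p_t\,\E N_c\qquad(1\le c\le t).
\]
We use the same formula to define $p_0$, and put $P_0=2p_0$. Thus
$p_0\ge p_1\ge\cdots\ge p_t$. If primes refer to a second value $x'$, the
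relative entropy of the two measures satisfies
\begin{equation}\label{eq:KL}
 0\le p_t\KL(\Prob\,\|\,\Prob')
 =\sum_{c=1}^tp_c\log\frac{p_c'}{p_c}-p_0\log\frac{x'}x.
\end{equation}
Hence
\begin{equation}\label{eq:subgradient}
 M(x')-M(x)\ge p_0\log(x'/x).
\end{equation}
So $M$ is convex in $\log x$, with derivative $p_0$ almost everywhere.

\subsection{Bounds for the minimizer}

Put $\theta=10/19$. The next lemma, valid for arbitrary $p$, shows that the
first two coefficients of $G_c$ control the others.

\begin{lemma}\label{lem:coeff}
Let $\kappa>0$, and suppose $p_c\ge0.49$ for $1\le c\le c_1$. If
$g_{c,r}\le\frac1{20}(\kappa\theta^d)^r$ for $0\le c\le c_1$ and $r=1,2$, then
the same bound holds for all $r$.
\end{lemma}
\begin{proof}
The bound is clear for $c=0$. If it holds at level $c-1$, then~\eqref{eq:g}
gives
\[
 p_cg_{c,r}\le(1.05^r-1)(\kappa\theta^{d+1})^r
 \le r\theta^r\,1.05^{r-1}\cdot\tfrac1{20}(\kappa\theta^d)^r.
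\]
For $r\ge3$ we have $r\theta^r\,1.05^{r-1}<0.49$.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $M(x)=t/2+O(\log t)$. A minimizer has the following properties.
\begin{enumerate}
\item[(i)] $P_c\asymp1$ for $0\le c\le t$, and $\sum_c(P_c-1)^2\le C$.
Also $B_t\asymp1$ and $U_t\asymp X^2$.
\item[(ii)] $g_{c,r}\le(C\theta^d)^r$ for all $r$ when $d\ge C$.
\item[(iii)] There is an absolute $\eta>0$ such that $G_t(xe^\eta)\le C$ and
$G_{t-d}(xe^{\eta d})\le e^{-\eta d}$ for $1\le d\le t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi(P)=P-1-\log P\ge0$. For every $p$,
\begin{equation}\label{eq:cost}
 2\sum_{c=1}^tp_c-t=\sum_{c=1}^t\phi(P_c)+\log U_t.
\end{equation}
First try $U_c=A\min(c,X)^2$ for $c\ge1$, with a large constant $A$. Then
$P_1=A$ and $1\le P_c\le c^2/(c-1)^2$ for $c\ge2$. Also $B_t\le2$, since
$X^2\ge t$. As $X/\min(c,X)\le2(d+1)$ and $\theta>1/2$, formula~\eqref{eq:g12}
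shows that Lemma~\ref{lem:coeff} applies with $\kappa=1/2$ and $c_1=t$.
Hence $G_t(x)<1$, and~\eqref{eq:cost} gives $2M-t\le2\log X+C$.

For a minimizer, \eqref{eq:g12} and~\eqref{eq:cost} now give
\[
 \sum_{c=1}^t\phi(P_c)+\log\frac{B_t}{2g_{t,2}}=2M-t-2\log X\le C.
\]
Since $B_t\ge1\ge g_{t,2}$, this proves the estimate for $M$ and all of (i)
except the upper bound on $P_0$. That bound will follow from (iii).

By (i) and monotonicity, $p_c\le0.51$ for $c\ge C$ and $p_c\ge0.49$ for
$c\le t-C$. Equation~\eqref{eq:g} gives $g_{c,r}\le p_{c+1}g_{c+1,r}/r$, so
$g_{c,r}\le C(0.51/r)^d$. As $0.51/r<\theta^r$ for $r=1,2$,
Lemma~\ref{lem:coeff} yields (ii).

Part (ii) implies (iii) for all $d$ beyond an absolute constant. For the
remaining levels $c<t$ we have $G_c(x)\le p_{c+1}\cdots p_t\le0.51$. If
$G_{c-1}(xe^\eta)\le e^{-\eta}$, then~\eqref{eq:G} bounds $G_c(xe^{\eta/2})$ by
a constant. For $c<t$, convexity then gives $G_c(xe^{\eta'})\le0.6$ for a
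smaller absolute $\eta'>0$. A bounded number of such reductions proves (iii).
\end{proof}

In particular, $N_0$ has a uniform exponential tail under $\Prob$.

\subsection{The derivative of $M$}

The essential point of the next result is that the constant in the error term
does not depend on $y$.

\begin{proposition}\label{prop:slope}
There is an absolute $y_0\ge1$ with the following property. For each fixed
$y_1>y_0$ and all sufficiently large $t$, there is $\Gamma=\Gamma(t)\in[0,C]$
such that
\[
 p_0=1-\frac{\Gamma y}t+O\Bigl(\frac1t\Bigr)
 \qquad(X=t/y,\quad y_0\le y\le y_1).
\]
\end{proposition}

\begin{proof}
Put $L=\lceil(\log t)^{3/2}\rceil$ and $\ell=t-L$. Then $0.9^L$ is smaller than
every fixed power of $1/t$, while $Le^{C\sqrt L}=t^{o(1)}$. Terms $o(1)$ may
depend on $y_1$. By Lemma~\ref{lem:bounds}(i) and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:U}
 |\log(U_c/X^2)|\le C+C\sqrt d.
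\end{equation}

\medskip\noindent\emph{Nodes with at least three leaves.}
Let $e_{c,r}$ be $P_t$ times the expected number of nodes of level $c$ with $r$
leaves. Then $\sum_re_{c,r}=P_c$ and $\sum_rre_{c,r}=P_0$. Cutting off the
subtree at such a node gives $e_{c,r}=P_tg_{c,r}\omega_{c,r}$, where
$\omega_{c,r}$ is the total weight of the remaining part. Each of the $d$
ancestors has either a fixed number of possible labels or $r$ plus a fixed
number. Therefore
\begin{equation}\label{eq:omega}
 \omega_{c,r}\le\omega_{c,r'}\le(r'/r)^d\omega_{c,r}\qquad(r\le r').
\end{equation}
Use \eqref{eq:g12}, \eqref{eq:U} and Lemma~\ref{lem:bounds}(ii) to compare
$e_{c,r}$ with $e_{c,2}$. Since $6\theta^3<0.9$, for $C\le d\le L$ we get
\[
 \sum_{r\ge3}re_{c,r}\le Ce^{C\sqrt d}\,2^d\sum_{r\ge3}r^{d+1}(C\theta^d)^r
 =O(0.9^d).
\]
The resulting bound is trivial for smaller $d$.

A subtree of level $c$ with two leaves branches at level $i+1$ with conditional
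probability $1/(B_cU_i)$. Hence, for $i<c$ and $c\ge\ell$,
\begin{equation}\label{eq:diff}
 P_i-P_{i+1}=P_t\,\E(N_i-N_{i+1})=\frac{e_{c,2}}{B_cU_i}+O(0.9^d),
\end{equation}
with a nonnegative error. Counting leaves at level $\ell$ also gives
\begin{equation}\label{eq:P0}
 P_0=2P_\ell-e_{\ell,1}+O(0.9^L).
\end{equation}
It remains to estimate $e_{\ell,1}$ and $P_\ell$.

\medskip\noindent\emph{The value of $e_{\ell,1}$.}
Put $\varrho_d=2^d\omega_{c,1}/\omega_{c,2}$, which lies in $[1,2^d]$, and
$h_j=x^j[\xi^j](1-G_c)^{-1}$. Differentiating~\eqref{eq:g} at level $c+1$ with
respect to $g_{c,r}$ gives
\[
 p_{c+1}\omega_{c,r}=\sum_{j\ge0}(r+j)h_j\,\omega_{c+1,r+j}.
\]
By~\eqref{eq:omega}, the ratio of this sum to its first term is at most
$1+\sum_{j\ge1}(1+j)^dh_j$. For $C\le d\le L$ we have
$2^dh_1=X/U_c\le t^{-1+o(1)}$ and $h_j\le(C\theta^d)^j$. Since $3\theta^2<0.9$,
\[
 |\log(\varrho_d/\varrho_{d-1})|\le t^{-1+o(1)}+O(0.9^d).
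\]
Thus $\varrho_L=O(1)$, and for each fixed $d$,
\begin{equation}\label{eq:rho}
 \varrho_L=\varrho_d+O(0.9^d)+o(1).
\end{equation}
Put $\gamma=e_{\ell,2}/B_\ell$. By~\eqref{eq:g12},
\begin{equation}\label{eq:e1}
 e_{\ell,1}=2\gamma\varrho_L/X.
\end{equation}
In particular $e_{\ell,1}=o(1)$, so $e_{\ell,2}\asymp1$ and $\gamma\asymp1$.

\medskip\noindent\emph{The value of $P_\ell$.}
Put $\varepsilon_i=P_i-1$ and $D_i=\gamma/U_i$. For $0\le i<\ell$,
equation~\eqref{eq:diff} gives
\begin{equation}\label{eq:system}
 \varepsilon_i-\varepsilon_{i+1}=D_i+O(0.9^L),\qquad D_{i+1}=D_i/P_{i+1}.
\end{equation}
Let $j\le\ell$ be the last index with $\varepsilon_j\ge0$. It exists because
$U_t>1$, and $D_j$ is the least of $D_0,\ldots,D_\ell$. The second difference of
$\log D_i$ is $\log(P_i/P_{i+1})\ge D_i/C$. Hence, as $i$ moves away from $j$,
a value $D\le C$ at least doubles within $CD^{-1/2}$ indices. Summing a
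geometric series shows that $j$ and $\ell-j$ are both $O(D_j^{-1/2})$. Therefore
\[
 D_j=O(t^{-2}).
\]

If $j=\ell$, then $\varepsilon_\ell=O(t^{-1/2})$ by monotonicity and
Lemma~\ref{lem:bounds}(i). If $j<\ell$, then \eqref{eq:system} and~\eqref{eq:U}
give $|\varepsilon_\ell|\le t^{-1+o(1)}$. Applying~\eqref{eq:diff} with
$c=i+1>\ell$ and summing, we find in both cases that
$\sum_{c>\ell}|P_c-1|=O(1)$. So $U_\ell\asymp X^2$ and $D_\ell\asymp y^2/t^2$.

Choose $y_0$ so large that this forces $D_\ell>D_j$. Then $j<\ell$ and
$0\le\varepsilon_j\le D_j+O(0.9^L)$. For $j\le i\le\ell$ we have
$D_i=O(y^2/t^2)$ and $\varepsilon_i=O(y^2/t)$. Put $I_i=2D_i-\varepsilon_i^2$.
By~\eqref{eq:system}, for $j\le i<\ell$,
\[
 I_{i+1}-I_i=D_i\Bigl(\frac{2\varepsilon_{i+1}^2}{P_{i+1}}+D_i\Bigr)+O(0.9^L)
 =O(y^6/t^4).
\]
Since $I_j=O(t^{-2})$, we get $I_\ell=O(t^{-2})$ once $t\ge y_1^6$. Hence
$\varepsilon_\ell=-\sqrt{2D_\ell}+O(1/t)$. With \eqref{eq:P0}
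and~\eqref{eq:e1}, this gives
\begin{equation}\label{eq:Gamma}
 p_0=1-\frac{\Gamma_y}X+O\Bigl(\frac1t\Bigr),\qquad
 \Gamma_y=\sqrt{2\gamma X^2/U_\ell}+\gamma\varrho_L=O(1).
\end{equation}

\medskip\noindent\emph{Independence of $y$.}
Take $y,y'\in[y_0,y_1]$. Adding~\eqref{eq:KL} to the same identity with $x$ and
$x'$ interchanged gives
\[
 p_t\KL(\Prob\,\|\,\Prob')+p_t'\KL(\Prob'\,\|\,\Prob)
 +\sum_{c=1}^t(p_c'-p_c)\log\frac{p_c'}{p_c}=(p_0'-p_0)\log\frac{x'}x.
\]
The right side is at most $t^{-1+o(1)}$ by~\eqref{eq:Gamma}. So
$\sum_c(P_c'-P_c)^2\le t^{-1+o(1)}$. By Pinsker's inequality, $\Prob$ and
$\Prob'$ have total variation distance $o(1)$. Now
\[
 \gamma=P_0-P_1+o(1),\qquad
 \frac{X^2}{U_\ell}=2\,\Prob(N_0=2,\ N_1=1)\prod_{c>\ell}P_c,
\]
so both quantities change by $o(1)$.

For fixed $d$ we have $\varrho_d=2^d\,\E\sum_v\beta_v\big/\E\sum_v1$, where $v$
runs over the nodes of level $t-d$ with two leaves. Here $\beta_v\in(0,1]$ is
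the factor by which the number of labelings of the ancestors of $v$ changes when
$v$ loses a leaf. Both sums depend only on the tree and are at most $N_0$, which
has a uniform exponential tail. The denominator is at least
$\Prob(N_0=2,\ N_1=1)=X^2/(2U_t)\asymp1$. Thus $\varrho_d$ changes by $o(1)$,
and so does $\varrho_L$ by~\eqref{eq:rho}. Therefore
$\Gamma_y=\Gamma_{y_0}+o(1)$ uniformly, and we take $\Gamma=\Gamma_{y_0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

Let $p$ be a minimizer for $x$, and put $\Lambda=1+M(x)$.

\subsection{The lower bound}

Take a sequence of trees of level $t$. Order its internal nodes so that children
precede parents and each level is read from left to right. The labels in this
order form a word whose forest is the given one. Add one more pile on the right,
and insert steps in that pile anywhere. By Lemmas~\ref{lem:restrict}
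and~\ref{lem:sortable}, the resulting word is sortable. The word and the number
of piles determine the forest and the order.

Put $q=t^9$, $a_c=qp_c/p_t$ for $1\le c\le t$, and $a_*=q/p_t$. The sum of these
$t+1$ numbers is $a=q\Lambda/p_t\asymp t^{10}$. A \emph{batch} is a sequence of
$q$ trees of level $t$ with $|N_c-a_c|\le t^6$ for $1\le c\le t$. By Chebyshev's
inequality, $q$ independent samples from $\Prob$ form a batch with probability
$1-O(t^{-2})$. Hence
\[
 \sum_{\text{batches}}x^{N_0}\ge e^{-O(t^7)}\prod_{c=1}^tp_c^{a_c}.
\]

Place $k=\lfloor n/(a+t^7)\rfloor$ batches side by side, and proceed in rounds
$j=1,\ldots,k+t$. In round $j$, for each $c$, create the nodes of level $c$ in
batch $j-c$ if that batch exists. If $j\le k$, also make $\lfloor a_*\rfloor$
steps in the extra pile. After the last round, use the extra pile to bring the
length to $n$.

Within a round the different kinds of steps may be interleaved freely. For
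$t<j\le k$, Stirling's formula gives at least
$e^{-O(t^7\log t)}\Lambda^a\prod_cp_c^{-a_c}$ interleavings. So the logarithm of
the left side of~\eqref{eq:words} is at least
\[
 (k-t)a\log\Lambda-O(kt^7\log t)-O(ta)=n\log\Lambda-O(nt^{-3}\log t),
\]
because $n\ge t^{14}$. Since $x$ is exponentially small in $t$, the lower bound
follows.

\subsection{The upper bound}

In a general sortable word, the forest tested in Lemma~\ref{lem:sortable}
changes whenever $b_\tau$ drops. We cut the forest into pieces and show that
cuts through a tree contribute little.

Represent each $t$-stack-sortable permutation $\pi$ by the word whose piles are
its maximal increasing runs. Then $b_1=m=\des(\pi)+1\le n$. Put $b_{n+1}=0$,
$R=\lfloor t^{1/5}\rfloor$ and $Q=\lfloor t^{1/4}\rfloor$.

\medskip\noindent\emph{The pieces.}
Start with $z_0=m$. Given $z_{k-1}$, let $\tau_k$ be the first index with
$b_{\tau_k}\le z_{k-1}$. Let $\F_k$ be the state of $\F^{z_{k-1}}$ after the
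steps $\tau<\tau_k$. Its levels are at most $t$, by Lemmas~\ref{lem:restrict}
and~\ref{lem:sortable}. If $\tau_k=n+1$, put $z_k=d_k=0$ and $K=k-1$, and stop.

Otherwise put $b=b_{\tau_k}$. For $1\le z<b$, let $t-\delta(z)$ be the highest
level of a node of $\F_k$ whose last leaf is $z$. Put $\delta(0)=0$. Choose
$z_k$ as follows, and put $d_k=\delta(z_k)$.
\begin{enumerate}
\item[(a)] If $\delta(z)=0$ for some $z\ge b-Q$, let $z_k$ be the largest such
$z$.
\item[(b)] Otherwise choose $z_k\in[b-Q,b-R]$ with $\delta(z)\ge\delta(z_k)/2$
for $z_k\le z<z_k+R$.
\end{enumerate}
To find $z_k$ in (b), start at $b-Q$ and move to the first violating $z$
whenever there is one. Each move more than halves $\delta$, so there are at
most $\log_2t$ moves, and $R(1+\log_2t)\le Q$.

The $k$th \emph{piece} consists of the nodes of $\F_k$ whose leaves all exceed
$z_k$. The $k$th \emph{spine} consists of the nodes of $\F_k$ above both $z_k$
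and $z_k+1$. Their levels are distinct and exceed $t-d_k$. So the spines have at
most $D=\sum_kd_k$ nodes in total. The $K+1$ pieces partition the $m$ leaves.

For $k\le K$, \emph{period} $k$ consists of the steps $\tau_k\le\tau<\tau_{k+1}$.
In this period $z_k<b_\tau\le z_k+Q$, and the last step has $w_\tau=b_\tau$.
Call a step of period $k$ \emph{inner} if $w_\tau\le z_k$, and call
$\lev_{z_k}(\tau)$ its \emph{column}. By Lemmas~\ref{lem:restrict}
and~\ref{lem:sortable}, the column lies in $(t-d_k,t]$.

Every internal node of a piece is created by an inner step. By
Lemma~\ref{lem:restrict}, an inner step that lies on no spine creates a node of
a piece, at the level equal to its column. Since $p_c\asymp1$,
\begin{equation}\label{eq:columns}
 \prod_{\text{inner steps}}p_{\text{column}}\ge C^{-D}\Pi,
 \qquad\text{where}\quad
 \Pi=\prod_{\text{internal nodes of pieces}}p_{\text{level}}.
\end{equation}

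\medskip\noindent\emph{The encoding.}
Fix the pieces and the numbers $d_k$ and $b_{\tau_k}$. For each node of the
$k$th spine, record its level and its first leaf. Record also its label if the
label exceeds $z_k$, and otherwise the level of its step in $\F^{z_k}$.

We claim that there are at most $t^{CD}e^{Cn/t^2}$ possible records. Apart from
first leaves and labels, there are at most $(t+2)^D$ choices. A recorded label
determines $k$, so the labels are given by a set of pairs (level, leaf).

The first leaves are given by a multiset of such pairs. Indeed, fix a level $c$,
and let $i_k$ be the first leaf of the node of level $c$ in the $k$th spine.
Suppose $k<k'$ and $i_k\le z_{k'}$. The nodes of level $c$ covering $[i_k-1]$ in
$\F_k$ persist in $\F_{k'}$, so $i_k\le i_{k'}$. Taking $k'$ in decreasing
order, we therefore recover $i_{k'}$ as the largest unused leaf that is at most
$z_{k'}$. The set and the multiset each have at most
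\[
 \binom{tn+D}{D}\le t^{3D}(1-t^{-3})^{-tn-1}
\]
possibilities. This proves the claim.

Now give each step a symbol. An inner step gets its column. The last step of a
period gets $\bullet$. Any other step gets the pair $(w_\tau,b_{\tau+1})$, which
has at most $Q^2$ values in each period.

The symbols and the record determine $w$. They clearly determine all $b_\tau$
and all steps that are not inner. Suppose $w_1\cdots w_{\tau-1}$ is known, and
so is the level of the inner step $\tau$ in some $\F_j$. For a step of period
$k$, we begin with $j=k+1$. The node of the step starts at the first leaf not
yet covered by its level, so we can identify it. If it is in the $j$th piece,
its label is $w_\tau$. If it is in the $j$th spine, the record gives either
$w_\tau$ or the level in $\F_{j+1}$. Otherwise the level in $\F_{j+1}$ is
unchanged. Repeating this finds $w_\tau$.

\medskip\noindent\emph{Counting sequences of symbols.}
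We assign \emph{rates} to the possible next symbols, depending on the earlier
ones, with sum at most $\Lambda$. Dividing by $\Lambda$ turns them into
conditional probabilities of total mass at most one.

If $d_k\le t/2$, give rate $p_c$ to each column $c>t/2$, rate $1$ to each pair,
and rate $\Lambda/4$ to $\bullet$. Since $p_c$ decreases, the sum is at most
$0.6\Lambda+Q^2+\Lambda/4\le\Lambda$.

Suppose $d_k>t/2$, and put $h=\lceil\sqrt t\rceil$. Call step $\tau$
\emph{blocked} if some pile $i$ with $z_k<i<b_\tau$ has already received $h$
letters in this period. At an unblocked step, give rate $p_c$ to column $c$ and
rate $1$ to $(b_\tau,b_\tau)$. At a blocked step, give rate $1$ to every pair
$(i,b_\tau)$ with $z_k<i\le b_\tau$, and give column $c$ the rate
\[
 (1-3Q/h)p_c\quad(c\le h),\qquad p_c\quad(c>h).
\]
The sum is at most $\Lambda$ in both cases, since $p_c\ge1/3$ for $c\le h$.
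Finally, multiply these rates by $1-t^{-2}$, and give rate $t^{-3}$ to
$\bullet$ and to each remaining pair.

The rate $t^{-3}$ is used at most $Q(h+1)\le t$ times in the period. Consider
next a blocked inner step with column at most $h$, and put $b=b_\tau$. In
$\F^{b-1}$, the root above the blocking pile has level at least $h$, and so do
all roots to its left. Hence $\lev_{b-1}(\tau)>h$. By Lemma~\ref{lem:restrict},
the step creates a node of $\F^{b-1}$ above both $z_k$ and $z_k+1$. Such nodes
have distinct levels, which are at most $t$ by Lemma~\ref{lem:sortable}. As $b$
takes at most $Q$ values, there are at most $Qt$ such steps. Their reduced rates
lose a factor of at most $(1-3Q/h)^{-Qt}\le e^{6t}$. Apart from the factors
$1-t^{-2}$, the total loss in the period is thus at most $t^{Cd_k}$.

By~\eqref{eq:columns}, the symbols of every word with the fixed data have
probability at least $\Lambda^{-n}(\Lambda/4)^Kt^{-CD}e^{-Cn/t^2}\Pi$. Including
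the choice of record, the number of such words is at most
\begin{equation}\label{eq:count}
 \Lambda^ne^{Cn/t^2}(4/\Lambda)^K\,t^{CD}\,\Pi^{-1}.
\end{equation}

\medskip\noindent\emph{Summing over the pieces.}
Put $x'=x(1-A/t)$, with a large constant $A$. Then $G_t(x')\le1-A/t$. Multiply
\eqref{eq:count} by $x'^{\,m}$. The factor $x'^{\,m}\Pi^{-1}$ is the product of
the weights of the pieces at $\xi=x'$.

A piece consists of trees hanging from the spine, whose levels increase weakly
and are less than $t$, followed by trees whose levels decrease weakly. By
Lemma~\ref{lem:bounds}(iii), the total weight of all such sequences is at most
\[
 \frac1{1-G_t(x')}\prod_{d\ge1}(1-e^{-\eta d})^{-2}\le\frac{Ct}A.
\]
This remains true if each leaf in a tree of level $t-d$ gets an extra factor
$e^{\eta d}$. In particular, the last piece contributes at most $Ct/A$.

In case (a) there is no spine, and the leaf $b_{\tau_k}$ lies in the first tree
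or in a tree of level less than $t$. If these trees have $N$ leaves in all,
there are at most $N\le Ce^{\eta N}$ choices for $b_{\tau_k}$. Since
$G_t(xe^\eta)\le C$, case (a) also contributes at most $Ct/A$.

In case (b), a tree of the piece with first leaf $z+1$ has level at most
$t-\delta(z)$, because each level covers an initial interval. So the first $R$
leaves lie in trees of level at most $t-d_k/2$. The contribution of case (b),
including the factor $t^{Cd_k}$ and the choice of $b_{\tau_k}$, is therefore at
most
\[
 \frac{Ct}A\sum_{d\ge1}Q\,t^{Cd}e^{-\eta Rd/2}=o(1).
\]
We conclude that
\[
 x'W_{n,t}(x')\le\Lambda^ne^{Cn/t^2}\,\frac{Ct}A
 \sum_{K\ge1}\Bigl(\frac{4Ct}{A\Lambda}\Bigr)^K.
\]
The constant $C$ does not depend on $A$, and $\Lambda\sim t/2$. So the series is
bounded once $A$ is large, and
$n^{-1}\log W_{n,t}(x')\le\log\Lambda+O(t^{-2})$. By~\eqref{eq:subgradient},
$\Lambda\le1+M(x')+O(1/t)$. Every $x'$ in the range of the theorem arises from
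some $x$ in the range of Section~\ref{sec:min}. This completes the proof of
Theorem~\ref{thm:growth}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $h>0$, put $\Delta^2f(u)=f(u+2h)-2f(u+h)+f(u)$ and
\[
 Tf(u)=\Delta^2f(u)-e^{-h}\Delta^2f(u+h).
\]
The operator $T$ annihilates $1$, $u$ and $e^u$, and it sends $u^2$ to
$2h^2(1-e^{-h})$. The first part of the next lemma is a form of the standard
bound on the third cumulant of a Bernoulli variable.

\begin{lemma}\label{lem:test}
Let $f(u)=\log|1-\alpha e^{-u}|$ with $\alpha\ne0$. If $\alpha<0$, then
$Tf\ge0$. For every complex $\alpha$, we have
$\bigl|\int_0^1Tf(u)\,du\bigr|\le C(1+h)$.
\end{lemma}
\begin{proof}
For $\alpha<0$, the function $e^{-u}f''(u)=|\alpha|/(e^u+|\alpha|)^2$ decreases.
So $f''(u+h)\le e^hf''(u)$, and integrating twice gives $Tf\ge0$. In general put
$v=\log|\alpha|-u$. Then $|f-\max(0,v)|\le-\log(1-e^{-|v|})$, which is
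integrable on $\mathbb R$. The function $\max(0,v)$ has Lipschitz constant one,
so its image under $T$ is $O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $h\ge1$, and apply Proposition~\ref{prop:slope} with $y_1=y_0e^{3h+1}$. For
$0\le u\le3h+1$, put
\[
 x(u)=t2^{-t}e^{-u}/y_0,\qquad \Psi(u)=n^{-1}\log W_{n,t}(x(u)),
\]
and let $\Lambda_0=1+M(x(0))\sim t/2$. Integrating $dM/du=-p_0$ gives
\[
 1+M(x(u))=\Lambda_0-u+\frac{\Gamma y_0(e^u-1)}t+O\Bigl(\frac ut\Bigr).
\]
Take logarithms and use Theorem~\ref{thm:growth}. When $t$ is large in terms of
$h$, we obtain
\[
 \Psi(u)=\log\Lambda_0-\frac u{\Lambda_0}
 +\frac{\Gamma y_0(e^u-1)}{t\Lambda_0}-\frac{u^2}{2\Lambda_0^2}
 +O\Bigl(\frac{1+u}{t^2}\Bigr).
\]
Hence, for $0\le u\le1$,
\[
 t^2\,T\Psi(u)=-4h^2(1-e^{-h})+O(h).
\]
The implied constant is absolute. So we can choose an absolute $h$ for which
$T\Psi\le-t^{-2}$ on $[0,1]$, for all large $t$ and all $n\ge t^{14}$.

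Since $W_{n,t}(0)=1$, we have $n\Psi(u)=\sum_\zeta\log|1-x(u)/\zeta|$, summed
over the zeros $\zeta$ of $W_{n,t}$. The real zeros are negative, so they make a
nonnegative contribution to $nT\Psi$ by Lemma~\ref{lem:test}. If there are $N$
nonreal zeros, the same lemma gives
\[
 -C(1+h)N\le n\int_0^1T\Psi(u)\,du\le-\frac n{t^2}.
\]
Thus $N\ge c_0n/t^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:operator}}\label{sec:operator}

We follow the partial fraction method of~\cite[Section~2]{Ma}. The improvement
comes from using a basis in which the partners of $F$ are exactly the positive
combinations. We may assume that $F$ and $G$ have positive leading coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
The polynomial $\Lop_\mu F/(z^2-1)$ has degree at most $d-1$. It equals $F'$ at
the interior zeros of $F$ and $(1+\mu/2)F'$ at $\pm1$. So it has one simple zero
in each gap between zeros of $F$, which proves the first assertion. Write
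$1>\zeta_1>\cdots>\zeta_k>0$ for the positive zeros of $\Lop_\mu F$. Then
$\zeta_1=\zeta$, and $F(\zeta_j)$ has sign $(-1)^j$.

Let $G$ be a partner of $F$. Rolle's theorem for $(1-z^2)^{\nu/2}G$ shows that
$\Lop_\nu G$ has $d+1$ simple zeros in $(-1,1)$. By parity, $k+1$ of them are
positive. Also $(\Lop_\nu G)(1)>0$. Hence $\Lop_\nu G$ is a partner of
$\Lop_\mu F$ exactly when it has the sign of $F$ at each $\zeta_j$.

Put $y=z^2$, and let $1=a_1>\cdots>a_m$ be the squares of the positive zeros of
$F$. The partners of $F$ are precisely the polynomials $G$ with
\[
 \frac GF=\rho_0+\sum_{i=1}^m\frac{\rho_iy}{y-a_i},
 \qquad \rho_0,\ldots,\rho_m>0.
\]
Indeed, for a partner the quotient has positive residues in $y$ and a positive
value at $y=0$. Conversely, the right side has a zero in $(0,a_m)$ and in each
gap between its poles.

Write $\Delta=\nu-\mu$. At a zero $z=\zeta_j$ of $\Lop_\mu F$, the product rule
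gives
\begin{equation}\label{eq:sign}
 \frac{\Lop_\nu G}{zF}=\Delta\rho_0
 +\sum_{i=1}^m\rho_i\,\frac{\Delta y(y-a_i)+2a_i(1-y)}{(y-a_i)^2}.
\end{equation}
Each numerator is affine in $a_i$. Its value is $\Delta y^2$ at $a_i=0$ and
$(1-y)(2-\Delta y)$ at $a_i=1$. If $0\le\Delta\le2/\zeta^2$, all terms
in~\eqref{eq:sign} are therefore nonnegative. The first term is positive when
$\Delta>0$, and the others are positive when $\Delta=0$. This proves
sufficiency.

If $\Delta<0$, a large $\rho_0$ makes~\eqref{eq:sign} negative. If
$\Delta>2/\zeta^2$, a large $\rho_1$ makes it negative at $z=\zeta$. This proves
necessity.
\end{proof}

For $d\ge4$, the second largest zero of $F$ can be arbitrarily close to $1$, and
so can $\zeta$. Thus, for each fixed $d\ge4$, $\mu>-2$ and $\nu>0$, the
condition $0\le\nu-\mu\le2$ is necessary as well as sufficient for the
conclusion to hold for all $F$ and $G$. For $d=3$ we have $\zeta^2=1/(\mu+3)$,
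and the exact range is $0\le\nu-\mu\le2\mu+6$.

\end{document}
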